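\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}
\title[Finite Divisors of Nilpotent Groups]{Finite semigroups that divide a nilpotent group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite semigroups that are homomorphic images of subsemigroups of nilpotent groups. They are the block groups with nilpotent subgroups whose action on the $\mathcal L$-classes of each regular $\J$-class extends to a $p$-group of permutations for every prime $p$. This condition can be tested in polynomial time. It also characterizes the regular languages for which membership depends only on the exact numbers of occurrences of scattered subwords of bounded length.
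\end{abstract}

\maketitle

\section{Introduction}

The subsemigroups of nilpotent groups were characterized by Malcev \cite{Mal} and by Neumann and Taylor \cite{NT}. Define words in the letters $x,y,z_1,z_2,\ldots$ by
$$\lambda_0=x,\quad \rho_0=y,\quad \lambda_{n+1}=\lambda_nz_{n+1}\rho_n,\quad \rho_{n+1}=\rho_nz_{n+1}\lambda_n .$$
Their theorem says that a semigroup $S$ embeds in a nilpotent group of class at most $n$ if and only if it is cancellative and $\lambda_n=\rho_n$ for all $x,y\in S$ and $z_i\in S^1$. A semigroup with the latter property for some $n$, cancellative or not, is called \textit{Malcev nilpotent}.

A semigroup \textit{divides} a group $G$ if it is a homomorphic image of a subsemigroup of $G$. Every divisor of a nilpotent group is Malcev nilpotent. The divisors of a finite group are groups, but infinite groups have many other finite divisors. For instance, every finite commutative semigroup divides a free abelian group. This raises the question of which finite semigroups actually come from nilpotent groups. Equivalently, which finite semigroups satisfy all the semigroup identities of the nilpotent groups of some class?

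Earlier work gives necessary conditions. By a result of Jespers and Okni\'nski \cite{JO}, the regular principal factors of a finite Malcev nilpotent semigroup are inverse semigroups with nilpotent subgroups. Jespers and Shahzamanian \cite{JS} described the finite minimal non-nilpotent semigroups by analyzing the partial injections through which a semigroup acts on such a factor. Almeida, Kufleitner and Shahzamanian \cite{AKS} found further identities of nilpotent groups. These define the strictly smaller class of strongly Malcev nilpotent semigroups.

The question also arises in language theory. Two words are equal in the free nilpotent group of class $c$ precisely when every word of length at most $c$ occurs equally often in both as a scattered subword. This relation is known as $c$-binomial equivalence \cite{RS,LRR}. If one only records whether a subword occurs, one obtains the $\J$-trivial monoids, by Simon's theorem \cite{Sim}. If one counts occurrences modulo an integer, one obtains the finite nilpotent groups \cite{Eil,The}. We ask which finite semigroups are obtained from the exact counts.

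The main result (Theorem~\ref{main}) gives a complete answer, in the form of a condition that can be checked by linear algebra. Besides the condition from \cite{JO}, the partial injections attached to each regular $\J$-class must be \textit{triangular}. This means that the points have rational coordinates such that the change in each coordinate depends only on the acting element and on the preceding coordinates. An equivalent requirement is that the partial injections extend to a $p$-group of permutations for every prime $p$. No condition linking different $\J$-classes is needed. The resulting class is strictly smaller than that of \cite{AKS}, even among semigroups with trivial subgroups. One step of the proof uses compactness, and we give no explicit bound on the class of the nilpotent group.

The proof rests on the following observation. If a nonnegative polynomial in the subword counts vanishes on all prefixes of a word, then it vanishes on all prefixes of every word that is $c$-binomially equivalent to it, provided $c$ exceeds the degree. We combine this with several known tools: the free differential calculus \cite{Fox}, Stallings' graphs of subgroups of free groups \cite{Sta}, and a Ramsey argument of the kind used by Ash \cite{Ash}. Our test for triangularity is a characteristic zero analogue of the algorithm of Margolis, Sapir and Weil \cite{MSW} for pro-$p$ closures. Lemmas~\ref{induced} and~\ref{junction} adapt arguments from the work of Ribes and Zalesskii \cite{RZ} on the pro-$p$ topology.

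We use the terminology of \cite{CP}. A finite semigroup is a \textit{block group} if it has no two-element subsemigroup of left or right zeros. Equivalently, each regular $\J$-class $J$ is the set of nonzero elements of a Brandt semigroup $\mathcal M^0(G,n,n;I_n)$, where products leaving $J$ count as zero. Thus every $s\in J$ has a unique left idempotent $e\in J$ and a unique right idempotent $f\in J$ with $s=esf$, and an inverse $s^{-1}\in J$ with $ss^{-1}=e$ and $s^{-1}s=f$. For $s,t\in J$, one has $st\in J$ exactly when the right idempotent of $s$ is the left idempotent of $t$.

Section 2 concerns triangular automata and polynomial functions on free groups. In Section 3 we turn to block groups. We show that triangularity is necessary, and that it forces binomially equivalent words to have matching factorizations. Section 4 contains the main result, two consequences and some examples.

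\section{Properties of triangular automata}

Let $A$ be a finite alphabet and let $A^+\subset A^*\subset F$ be the free semigroup, monoid and group on $A$. For $x\in F$ and $w\in A^*$, let $\binom{x}{w}$ be the coefficient of $w$ in the image of $x$ under the Magnus map $F\to\Z\langle\!\langle A\rangle\!\rangle$, $a\mapsto 1+a$. For $x\in A^*$ this is the number of occurrences of $w$ as a scattered subword of $x$. A \textit{polynomial} of degree at most $d$ is a rational linear combination of the functions $x\mapsto\binom xw$ with $\abs w\le d$. We write $x\equiv_d y$ if all these functions agree on $x$ and $y$.

The following facts are classical (see \cite[Chapter 5]{MKS} and \cite[Chapter 6]{Lot}).
\begin{enumerate}
\item One has $x\equiv_d y$ if and only if $x^{-1}y$ lies in the term $\gamma_{d+1}F$ of the lower central series.
\item A function $F\to\Q$ is a polynomial of degree at most $d$ if and only if its linear extension vanishes on $I^{d+1}$, where $I$ is the augmentation ideal of $\Q F$. The analogous statement holds over $\Z/m\Z$.
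\item Translates and products of polynomials are polynomials. The degree of a product is at most the sum of the degrees.
\end{enumerate}

Let $p$ be a prime and $\widehat F$ the pro-$p$ completion of $F$. The Magnus map, truncated in degree $d$ and reduced modulo $p^m$, has a finite $p$-group as its image. Hence every polynomial extends to a continuous function $\widehat F\to\Q_p$. Conversely, the augmentation ideal of a finite $p$-group over $\Z/p^m\Z$ is nilpotent. So, by (2), every continuous function $\widehat F\to\Q_p$ is a uniform limit of polynomials.

An \textit{edge} is a pair $(y,a)\in F\times A$, viewed as the edge from $y$ to $ya$ in the Cayley tree of $F$. For a function $g$ on edges, let $\int_xg$ be the sum of $g$ along the path from $1$ to $x$, where an edge traversed backwards contributes with a minus sign. We call $g$ an \textit{edge polynomial} of degree at most $d$ if every $g(\cdot,a)$ is a polynomial of degree at most $d$. In that case $x\mapsto\int_xg$ is a polynomial of degree at most $d+1$. Indeed, $\binom{ya}{wb}-\binom{y}{wb}$ equals $\binom yw$ if $a=b$ and is zero otherwise.

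For $X\subseteq F$, let $\cl_d(X)\subseteq F$ be the set of common zeros of the polynomials of degree at most $d$ that vanish on $X$. By (2), it consists of the elements of $F$ that lie in $\Q X+I^{d+1}$. It follows that, for $x,y\in F$,
\begin{equation}\label{clrules}
x\cl_d(X)y=\cl_d(xXy),\qquad \cl_d(X)^{-1}\cl_d(X')\subseteq\cl_d(X^{-1}X').
\end{equation}
Taking a sum of squares, we see that $\cl_d(X)$ is the zero set of a single nonnegative polynomial of degree at most $2d$.

By an \textit{automaton} we mean a finite connected directed graph $\Gamma$, with edges labelled by $A$, in which every letter acts as a partial injection $q\mapsto qa$ on the vertices. A \textit{walk} may traverse an edge backwards, and then reads the inverse letter. Let $P(q,r)=P_\Gamma(q,r)\subseteq F$ be the set of labels of walks from $q$ to $r$. Then $P(q,q)$ is a subgroup, naturally isomorphic to the fundamental group of $\Gamma$, and the sets $P(q,r)$ are distinct right cosets of it. Moreover, $P(q,r)^{-1}P(q,s)=P(r,s)$. The reduced word of an element of $P(q,r)$ itself labels a walk from $q$ to $r$. In particular, a word of $A^*\cap P(q,r)$ labels a directed path.

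A sequence $\xi_1,\ldots,\xi_t$ of rational valued functions on the vertices is \textit{admissible} if, whenever $qa$ is defined,
$$\xi_i(qa)-\xi_i(q)\quad\mbox{depends only on $i$, $a$ and }\xi_1(q),\ldots,\xi_{i-1}(q).$$
The automaton is \textit{triangular} if some admissible sequence separates its vertices.

\begin{lem}\label{coords}
Let $\xi_1,\ldots,\xi_t$ be admissible and let $q$ be a vertex. There are polynomials $f_1,\ldots,f_t$ such that $f_i$ has the constant value $\xi_i(r)$ on $P(q,r)$, for every vertex $r$.
\end{lem}

\begin{proof}
By interpolation, there are ordinary polynomials $T_{i,a}$ in $i-1$ variables such that $\xi_i(ra)-\xi_i(r)=T_{i,a}(\xi_1(r),\ldots,\xi_{i-1}(r))$ whenever $ra$ is defined. Define recursively
$$g_i(y,a)=T_{i,a}(f_1(y),\ldots,f_{i-1}(y)),\qquad f_i(x)=\xi_i(q)+\int_xg_i .$$
For $x\in P(q,r)$, induction on $i$ shows that the sum telescopes to $\xi_i(r)-\xi_i(q)$.
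\end{proof}

We say that $\Gamma$ \textit{extends to a $p$-group} if the letters can be extended to permutations of a finite set containing the vertices, in such a way that these permutations generate a $p$-group.

\begin{lem}\label{triangular}
The following conditions on an automaton $\Gamma$ are equivalent, and they can be tested in polynomial time.
\begin{enumerate}
\item[(i)] $\Gamma$ is triangular.
\item[(ii)] $\Gamma$ extends to a $p$-group for every prime $p$.
\item[(iii)] There do not exist vertices $q\ne r$ and a finitely generated subgroup $K$ of $F$ such that $P(q,q)\cup P(q,r)\subseteq K$ and $P(q,q)[K,K]$ has finite index in $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) implies (ii). Fix $q$ and put $H=P(q,q)$. The polynomials of Lemma~\ref{coords} are uniformly continuous on $\widehat F$. So there is a normal subgroup $V$ of $p$-power index in $F$ such that
\begin{equation}\label{disjoint}
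\mbox{the sets $P(q,r)V$, with $r$ a vertex, are pairwise disjoint.}
\end{equation}
The map $r\mapsto P(q,r)V$ then embeds $\Gamma$ in the action of $F/V$ on the right cosets of $HV$.

(ii) implies (iii). Suppose such $q,r,K$ exist and put $H=P(q,q)$. Choose a prime $p$ not dividing the index of $H[K,K]$ in $K$, and extend $\Gamma$ to a $p$-group. The images of $H[K,K]$ and $K$ in this group coincide. The commutator subgroup of a finite $p$-group lies in its Frattini subgroup, so the images of $H$ and $K$ coincide as well. This is impossible, because $H$ fixes $q$ and the elements of $P(q,r)$ do not.

(iii) implies (i). Start with the empty sequence. Given an admissible sequence $\xi=(\xi_1,\ldots,\xi_t)$, extend it, if possible, by a function that keeps it admissible and is not constant on the fibres of $\xi$. Every step refines the partition into fibres, so the number of steps is smaller than the number of vertices.

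Suppose that the final sequence has $\xi(q)=\xi(r)$ for some $q\neq r$. If $sa$ and $s'a$ are defined, induction on the coordinates shows that $\xi(s)=\xi(s')$ if and only if $\xi(sa)=\xi(s'a)$. Hence the image of $\Gamma$ under $\xi$ is an automaton $\Gamma'$. The subgroup $K=P_{\Gamma'}(\xi(q),\xi(q))$ is finitely generated and contains $H=P_\Gamma(q,q)$ and $P_\Gamma(q,r)$.

Let $\theta:K\to\Q$ be a homomorphism vanishing on $H$. It is obtained by summing suitable edge weights along the closed walks of $\Gamma'$. Pulled back to $\Gamma$, these weights have sum zero on every closed walk. So they are the increments of a function $\xi_{t+1}$ on the vertices of $\Gamma$, and $\xi_1,\ldots,\xi_{t+1}$ is admissible. As the process has stopped, $\xi_{t+1}$ is constant on the fibres of $\xi$. The weights are therefore the increments of a function on $\Gamma'$, and $\theta=0$. Thus $H[K,K]$ has finite index in $K$, contrary to (iii).

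We have also shown that $\Gamma$ is triangular exactly when this process ends with an injective $\xi$. Each step amounts to solving a homogeneous linear system with bounded integer coefficients, determined by the current partition. Hence the test takes polynomial time.
\end{proof}

The next lemma depends on the word having no inverse letters.

\begin{lem}\label{convex}
Let $\Gamma$ be triangular. For all sufficiently large $d$ and all vertices $q,r$,
$$A^*\cap\cl_d(P(q,r))\subseteq P(q,r).$$
\end{lem}

\begin{proof}
Fix $q$, and take $f_1,\ldots,f_t$ from Lemma~\ref{coords} for a sequence separating the vertices. Consider the nonnegative edge polynomial
$$g(y,a)=\prod_{s\,:\,sa\text{ is defined}}\ \sum_{i=1}^t\bigl(f_i(y)-\xi_i(s)\bigr)^2 .$$
For $y\in P(q,s)$ we have $g(y,a)=0$ if and only if $sa$ is defined. So the polynomial $x\mapsto\int_xg$ vanishes on $P(q,r)$. Let $d$ be at least its degree and the degrees of the $f_i$, and let $w\in A^*\cap\cl_d(P(q,r))$. Then $\int_wg=0$. All terms of this sum are nonnegative, so they all vanish. Reading $w$ letter by letter, we find that it labels a path from $q$ to some vertex $s$. Finally, $\xi_i(s)=f_i(w)=\xi_i(r)$ for all $i$, and thus $s=r$.
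\end{proof}

To deal with the subgroups of a finite semigroup, we need two lemmas on finite nilpotent quotients of $F$.

\begin{lem}\label{induced}
Let $\Gamma$ be triangular, let $H=P(q,q)$, and let $\psi$ be a homomorphism from $H$ to a finite nilpotent group. Then $F$ has a normal subgroup $N$ such that $F/N$ is finite nilpotent and $H\cap N\subseteq\ker\psi$.
\end{lem}

\begin{proof}
By intersecting the subgroups found for the Sylow factors, we may assume that $\psi(H)$ is a $p$-group. Let $V$ be a normal subgroup of $p$-power index satisfying (\ref{disjoint}). In the Cayley graph of $F/V$, consider the subgraph traced from the identity by the labels of the walks in $\Gamma$ that start at $q$. By (\ref{disjoint}), this subgraph maps onto $\Gamma$, and so the labels of its closed walks at the identity form $H\cap V$. Hence $H\cap V$ is a free factor of $V$.

Write $\Phi(U)=U^p[U,U]$. A retraction of $V$ onto $H\cap V$ shows that $H\cap\Phi(V)=\Phi(H\cap V)$. The subgroup $\Phi(V)$ is again normal of $p$-power index and satisfies (\ref{disjoint}). Repeating the argument gives $\psi(H\cap\Phi^j(V))=\Phi^j(\psi(H\cap V))$ for all $j$. This group is trivial for large $j$, and we take $N=\Phi^j(V)$.
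\end{proof}

\begin{lem}\label{junction}
Let $\Gamma$ and $\Delta$ be triangular automata and let $F/N$ be a finite nilpotent group. For all sufficiently large $d$, the following holds for all vertices $q,q'$ of $\Gamma$ and $r,r'$ of $\Delta$. If
$$z\in\cl_d(P_\Gamma(q,q'))\cap\cl_d(P_\Delta(r,r')),$$
then the coset $zN$ meets $P_\Gamma(q,q')\cap P_\Delta(r,r')$.
\end{lem}

\begin{proof}
We may fix the four vertices. Put $P=P_\Gamma(q,q')\cap P_\Delta(r,r')$. If $P$ is not empty, it is a right coset of $D=P_\Gamma(q,q)\cap P_\Delta(r,r)$. Write $N=\bigcap_pV_p$, where $p$ runs through a finite nonempty set of primes and $V_p$ is normal of $p$-power index. A subgroup of $F/N$ is the direct product of its Sylow subgroups, so $DN=\bigcap_pDV_p$. It therefore suffices to treat the case in which $N=V$ has $p$-power index. We are also free to replace $V$ by a smaller normal subgroup of $p$-power index.

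For a vertex $s$ of $\Gamma$, let $Z_s$ be the set of common zeros in $\widehat F$ of all polynomials that vanish on $P_\Gamma(q,s)$. These sets are compact, and they are pairwise disjoint by Lemma~\ref{coords}. If $sa$ is defined, then $Z_sa=Z_{sa}$. In the same way, define $Z'_{s'}$ from $P_\Delta(r,s')$ for every vertex $s'$ of $\Delta$. We regard the elements of $F/V$ as clopen subsets of $\widehat F$. After shrinking $V$, each of them meets at most one $Z_s$ and at most one $Z'_{s'}$.

Call an edge $(C,a)$ of the Cayley graph of $F/V$ \textit{allowed} if $C$ meets sets $Z_s$ and $Z'_{s'}$ such that both $sa$ and $s'a$ are defined. Its end vertex $Ca$ then meets $Z_{sa}$ and $Z'_{s'a}$. So the label of a walk from the identity along allowed edges also labels a walk from $q$ in $\Gamma$ and a walk from $r$ in $\Delta$. If the last vertex of the walk meets $Z_{q'}$ and $Z'_{r'}$, then this label is in $P$.

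Suppose the lemma is false. As $\cl_d$ decreases with $d$, there is a counterexample $z_d$ for every $d$. Along a subsequence, $z_d$ converges to some $\zeta\in\widehat F$, and $\zeta\in Z_{q'}\cap Z'_{r'}$. For a continuous function $\chi:\widehat F\to\Q_p$ and $a\in A$, let $\chi_a$ be the function with value $\chi(y)$ on the edge $(y,a)$ and value zero on edges with other labels. Define
$$\mu_a(\chi)=\lim_d\int_{z_d}\chi_a ,$$
where the limit is taken along the subsequence. If $\chi$ is a polynomial, the limit exists because $x\mapsto\int_x\chi_a$ is a polynomial. Since polynomials are dense and $\abs{\int_x\chi_a}_p\le\sup\abs{\chi}_p$ for all $x$, the limit exists for every $\chi$, and $\mu_a$ is a continuous linear functional.

We claim that $\mu_a(1_C)=0$ if $C$ is a clopen set that meets no $Z_s$ with $sa$ defined. Let $y\in C$. Taking a product, we obtain a polynomial $f$ with $f(y)\neq0$ that vanishes on $P_\Gamma(q,s)$ for all $s$ with $sa$ defined. For any polynomial $\chi$, the polynomial $x\mapsto\int_x(f\chi)_a$ vanishes on $P_\Gamma(q,q')$, and hence at $z_d$ for large $d$. Thus $\mu_a(f\chi)=0$, and by density this holds for every continuous $\chi$. If $C'$ is a clopen set on which $f$ has no zero, the choice $\chi=1_{C'}/f$ gives $\mu_a(1_{C'})=0$. By compactness, $C$ is a finite disjoint union of such sets $C'$, for various $f$. This proves the claim, and the same argument applies to $\Delta$.

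Give the edge $(C,a)$ of the Cayley graph of $F/V$ the weight $\mu_a(1_C)$. By the claim, only allowed edges have nonzero weight. Let $X$ be the set of vertices that can be reached from the identity by a walk along allowed edges. No edge of nonzero weight joins $X$ to its complement. On the other hand, if $z_dV\notin X$, then the walk labelled $z_d$ leaves $X$ exactly once more often than it enters $X$. For large $d$, the vertex $z_dV$ is the one containing $\zeta$. If it were outside $X$, the net weight of the edges leaving $X$ would thus be $1$. So this vertex is in $X$, and therefore $z_dV$ meets $P$. This contradicts the choice of $z_d$.
\end{proof}

\section{Words over a block group}

Throughout this section, $S$ is a finite block group and $A^+\to S$, $w\mapsto\overline w$, is a surjective homomorphism. Let $J$ be a regular $\J$-class. The graph $\Gamma_J$ has the idempotents of $J$ as vertices. It has an edge from $e$ to $f$, labelled $a$, if $e\overline a$ is in $J$ and has right idempotent $f$. This is the action of $S$ on the $\mathcal L$-classes of $J$, the dual of the representation used in \cite{JS}.

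For such an edge, $e(\overline af)=e\overline a\in J$. So $\overline af$ is in $J$ and has left idempotent $e$, and hence
\begin{equation}\label{edge}
e\overline a=\overline af .
\end{equation}
In particular, $a$ and $f$ determine $e$. A word $w\in A^+$ labels a path from $e$ if and only if $e\overline w\in J$, and the path then ends at the right idempotent of $e\overline w$. Thus $\Gamma_J$ is a strongly connected automaton.

Assign the element $e\overline a$ to the edge above, and its inverse in $J$ to the reversed edge. Multiplying along walks, we obtain for every $h\in P(e,f)$ an element $[e,h]\in J$ with left idempotent $e$ and right idempotent $f$. We have $[e,1]=e$ and $[e,hh']=[e,h][f,h']$ for $h'\in P(f,f')$. If $h\in A^+$, then $[e,h]=e\overline h$.

\begin{lem}\label{necessary}
Suppose there is $c\geq1$ such that $u\equiv_cv$ implies $\overline u=\overline v$ for all $u,v\in A^+$. Then every $\Gamma_J$ is triangular.
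\end{lem}

\begin{proof}
Suppose $\Gamma_J$ is not triangular. Lemma~\ref{triangular} gives idempotents $e\neq f$ in $J$ and a finitely generated subgroup $K$, containing $H=P(e,e)$ and $P(e,f)$, in which $H[K,K]$ has finite index. In a finitely generated nilpotent group, a subgroup whose image in the abelianization has finite index is itself of finite index. Hence every element of $K$ has a positive power in $H\gamma_{c+1}F$.

As $\Gamma_J$ is strongly connected, the monoid $M=H\cap A^*$ generates the group $H$. For $x,y\in M$, the identity $\lambda_c=\rho_c$ with all $z_i=1$ gives $s,t\in M$ with $xs\equiv_cyt$, that is, $y^{-1}x\equiv_cts^{-1}$. So every element of $H$ is congruent modulo $\gamma_{c+1}F$ to an element of $MM^{-1}$.

Choose $w_1\in A^+\cap P(e,f)$ and $w_2\in A^+$ with $\overline{w_2}=e$. Then $w_1w_2\in K$. By the above, there are $m\geq1$ and $y,z\in M$ such that $(w_1w_2)^my\equiv_cz$. The two words have the same length, so $z\in A^+$. Therefore $e\,\overline{(w_1w_2)^my}=e\overline z\in J$, and thus $e\overline{w_1}e\in J$. This is a contradiction, because $e\overline{w_1}$ has right idempotent $f\ne e$.
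\end{proof}

For the converse, we first show that the label of a walk can be moved from one $\J$-class to another.

\begin{lem}\label{slide}
Let $J$ and $J'$ be regular $\J$-classes, not necessarily distinct. If $h\in P_{\Gamma_J}(f,f')\cap P_{\Gamma_{J'}}(e,e')$, then $[f,h]\,e'=f\,[e,h]$.
\end{lem}

\begin{proof}
We use induction on the length of the reduced word $h$, the case $h=1$ being clear. If $h=a\in A$, then $f\overline ae'=fe\overline a$ by (\ref{edge}).

If $h=a^{-1}$, put $s=[f,h]=(f'\overline a)^{-1}$ and $t=[e,h]=(e'\overline a)^{-1}$. Then $s\overline a=sf'\overline a=f$. By (\ref{edge}), also $\overline at=\overline aet=e'\overline at=e'$. Hence $se'=s\overline at=ft$.

Finally, let $h=h_1h_2$ be a reduced factorization into shorter words, where $h_1$ leads from $f$ to $f_1$ and from $e$ to $e_1$. Then
$$[f,h_1][f_1,h_2]e'=[f,h_1]f_1[e_1,h_2]=[f,h_1]e_1[e_1,h_2]=f[e,h_1][e_1,h_2],$$
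as required.
\end{proof}

For $a\in A$, let $\Gamma_a$ be the automaton with two vertices and a single edge between them, labelled $a$. It is clearly triangular. We refer to the automata $\Gamma_J$ and $\Gamma_a$ as \textit{types}. The following lemma is the main step of the proof.

\begin{lem}\label{matching}
Suppose every $\Gamma_J$ is triangular, and let $d\geq 1$ be so large that Lemma~\ref{convex} holds for all types. Then there is $c\geq d$ with the following property. If $u,v\in A^+$ and $u\equiv_cv$, there are types $\Gamma_1,\ldots,\Gamma_n$ and factorizations $u=u_1\cdots u_n$, $v=v_1\cdots v_n$ into nonempty words such that:
\begin{enumerate}
\item in $\Gamma_i$, the word $u_i$ labels a path from a vertex $e_i$ to a vertex $f_i$, and $v_i$ labels a path from a vertex $e_i'$ to a vertex $f_i'$;
\item $e_1=e_1'$ and $f_n=f_n'$;
\item for $1\le i<n$, the element $z_i=(u_1\cdots u_i)^{-1}v_1\cdots v_i$ belongs to
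$$\cl_d(P_{\Gamma_i}(f_i,f_i'))\cap\cl_d(P_{\Gamma_{i+1}}(e_{i+1},e_{i+1}'));$$
\item if $\Gamma_i=\Gamma_J$, then $\overline{u_i}\in J$ and $\overline{v_i}\in J$.
\end{enumerate}
\end{lem}

\begin{proof}
The proof has three parts. In the first we introduce certain sets of edges, called sheets. In the second we show that $u$ and $v$ are covered by the same small families of sheets, in the same order. In the third we obtain the factorizations from a cover of least weight.

Part (1). A \textit{sheet} $Y$ is given by a type $\Gamma$, a vertex $q$ of $\Gamma$ and an element $x\in F$. For each vertex $r$, put $Y_r=\cl_d(xP(q,r))$. The \textit{edges of $Y$} are the pairs $(y,a)$ such that $y\in Y_r$ for some $r$ with $ra$ defined. By (\ref{clrules}), such an edge ends in $Y_{ra}$, and
\begin{equation}\label{quot}
y\in Y_r,\ y'\in Y_{r'}\quad\Longrightarrow\quad y^{-1}y'\in\cl_d(P(r,r')).
\end{equation}
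Taking $y=y'$ and applying Lemma~\ref{convex} to the empty word, we see that the sets $Y_r$ are pairwise disjoint.

The edges of a word $w=a_1\cdots a_m$ are the pairs $(a_1\cdots a_{j-1},a_j)$, in their natural order. If a prefix of $w$ is in $Y_r$ and a longer prefix is in $Y_{r'}$, then, by (\ref{quot}) and Lemma~\ref{convex}, the factor between them labels a path from $r$ to $r'$. All edges of $w$ between these prefixes are then edges of $Y$. Consequently, the edges of $w$ that belong to $Y$ form an interval.

Each $Y_r$ is the zero set of a nonnegative polynomial of degree at most $2d$. For each letter $a$, multiply these polynomials over all $r$ with $ra$ defined. This gives a nonnegative edge polynomial $g_Y$, of degree at most $2d\abs S$, whose zeros are exactly the edges of $Y$.

Part (2). Call a word \textit{elementary} if it is a letter or its value in $S$ is regular. There is a number $R\geq 1$, depending only on $S$, such that every word of $A^+$ is a product of at most $R$ elementary words. Indeed, take such a product $w_1\cdots w_m$ with $m$ minimal, and colour each pair $0\le i<j\le m$ by the value of $w_{i+1}\cdots w_j$. A monochromatic triangle would give at least two consecutive factors whose product has an idempotent value, and these could be merged. So Ramsey's theorem bounds $m$.

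A family of sheets \textit{covers} a word if every edge of the word belongs to a member of the family. The edges of an occurrence of an elementary factor $w$ lie in a single sheet. Its type is $\Gamma_a$ if $w=a$. Otherwise it is $\Gamma_J$ with $\overline w\in J$, since $w$ labels a path from the left idempotent of $\overline w$.

Give a sheet of type $\Gamma_a$ weight $1$. Give a sheet of type $\Gamma_J$ weight $(R+1)^k$, where $k$ is the number of $\J$-classes $J'$ with $J'\geq_{\J}J$. Then every word has a cover of total weight at most $B=R(R+1)^{\abs S}$. Put
$$c=4dB\abs S+2,$$
and let $u\equiv_cv$.

Let $\mathcal Y$ be a family of weight at most $B$, so that it has at most $B$ members. It covers a word $w$ if and only if $\int_w\prod_{Y\in\mathcal Y}g_Y=0$. The left side is a polynomial in $w$ of degree at most $c$. Hence $\mathcal Y$ covers $u$ if and only if it covers $v$.

Now let $\mathcal Y$ be a cover of $u$ of least weight. By what we just proved, it is also a cover of $v$ of least weight. In each of the two words, every $Y\in\mathcal Y$ therefore has a \textit{private} edge, that is, an edge belonging to no other member. None of the intervals cut out by the members contains another, so these intervals are ordered from left to right. A member $Y$ comes before a different member $Y'$ exactly when a private edge of $Y$ precedes a private edge of $Y'$.

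Put $g^Y=\prod_{Y'\in\mathcal Y\setminus\{Y\}}g_{Y'}$. Among the edges of $u$ or $v$, this function is positive on the private edges of $Y$ and zero on the others. For a word $w$ with edges $\varepsilon_1,\ldots,\varepsilon_m$, consider
$$\sum_{i<j}g^Y(\varepsilon_i)\,g^{Y'}(\varepsilon_j).$$
This equals $\int_wg$ for the edge polynomial $g(y,a)=g^{Y'}(y,a)\int_yg^Y$, so it is a polynomial in $w$ of degree at most $c$. It is thus positive on $u$ if and only if it is positive on $v$. We conclude that the members of $\mathcal Y$ occur in the same order $Y^1,\ldots,Y^n$ in both words.

Part (3). Let $\Gamma_i$ be the type of $Y^i$. Cut each of $u$ and $v$ after its last edge in $Y^i$, for $1\le i<n$. This gives factorizations into nonempty words such that all edges of the factors $u_i$ and $v_i$ belong to $Y^i$. Define the vertices by
\begin{gather*}
u_1\cdots u_{i-1}\in Y^i_{e_i},\qquad u_1\cdots u_i\in Y^i_{f_i},\\
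v_1\cdots v_{i-1}\in Y^i_{e_i'},\qquad v_1\cdots v_i\in Y^i_{f_i'}.
\end{gather*}
Statement (1) follows from Part (1). Statement (3) follows from (\ref{quot}), applied to $Y^i$ and to $Y^{i+1}$. The sets $Y_r$ of a sheet are disjoint and are unions of $\equiv_d$-classes. Since $u\equiv_dv$, this gives (2).

It remains to prove (4). Let $\Gamma_i=\Gamma_J$. Since $e_i\overline{u_i}\in J$, we have $\overline{u_i}\geq_{\J}J$. Suppose $\overline{u_i}\notin J$. Write $u_i$ as a product of at most $R$ elementary words. All their values are strictly above $J$. So the edges of the factor $u_i$ are covered by at most $R$ sheets, each of weight at most $1/(R+1)$ times the weight of $Y^i$. Replacing $Y^i$ by these sheets gives a cover of $u$ of smaller weight, a contradiction. The same argument applies to $v_i$.
\end{proof}

\section{Main result and examples}

\begin{thm}\label{main}
Let $S$ be a finite semigroup and let $A^+\to S$, $w\mapsto\overline w$, be a surjective homomorphism, with $A$ finite. The following conditions are equivalent.
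\begin{enumerate}
\item $S$ divides a nilpotent group.
\item $S$ is a homomorphic image of a cancellative Malcev nilpotent semigroup.
\item For some $c$, every semigroup identity that holds in all nilpotent groups of class at most $c$ holds in $S$.
\item For some $c$, $u\equiv_cv$ implies $\overline u=\overline v$ for all $u,v\in A^+$.
\item $S$ is a block group with nilpotent subgroups, and $\Gamma_J$ is triangular for every regular $\J$-class $J$.
\item $S$ is a block group with nilpotent subgroups, and $\Gamma_J$ extends to a $p$-group for every regular $\J$-class $J$ and every prime $p$.
\end{enumerate}
Furthermore, these conditions can be decided in polynomial time from the multiplication table of $S$.
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by the theorem of Malcev, Neumann and Taylor. Identities pass to divisors, so (1) implies (3). If $u\equiv_cv$, then $u=v$ is an identity of the nilpotent groups of class at most $c$, so (3) implies (4). As $A^+/{\equiv_c}$ embeds in $F/\gamma_{c+1}F$, (4) implies (1). Conditions (5) and (6) are equivalent by Lemma~\ref{triangular}.

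Assume (1)--(4). Then $S$ satisfies some identity $\lambda_n=\rho_n$, so its subgroups are nilpotent. The two sides of this identity begin with different letters and end with different letters. Hence $S$ has no two-element subsemigroup of left or right zeros. Lemma~\ref{necessary} now gives (5).

Assume (5). We prove (4). For an idempotent $e$ in a $\J$-class $J$, the map $h\mapsto[e,h]$ is a homomorphism from $P_{\Gamma_J}(e,e)$ to the maximal subgroup at $e$. Apply Lemma~\ref{induced} to all these homomorphisms and intersect the resulting subgroups. We get a finite nilpotent quotient $F/N$ such that
\begin{equation}\label{modN}
h,h'\in P_{\Gamma_J}(e,f),\quad hN=h'N\quad\Longrightarrow\quad[e,h]=[e,h'].
\end{equation}
Choose $d\geq1$ so large that $\gamma_{d+1}F\subseteq N$, Lemma~\ref{convex} holds for all types, and Lemma~\ref{junction} holds for $N$ and all pairs of types. Take $c$ from Lemma~\ref{matching}. Let $u\equiv_cv$ and use the notation of that lemma.

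For $1\le i<n$, Lemma~\ref{junction} provides an element
$$h_i\in z_iN\cap P_{\Gamma_i}(f_i,f_i')\cap P_{\Gamma_{i+1}}(e_{i+1},e_{i+1}').$$
Put $h_0=h_n=z_0=1$ and $z_n=u^{-1}v$, and note that $z_n\in N$. For $1\le i\le n$, both $u_ih_i$ and $h_{i-1}v_i$ belong to $P_{\Gamma_i}(e_i,f_i')$. They are congruent modulo $N$, because $u_iz_i=z_{i-1}v_i$. If $\Gamma_i=\Gamma_J$, then $\overline{u_i},\overline{v_i}\in J$, so that $[e_i,u_i]=\overline{u_i}$ and $[e_i',v_i]=\overline{v_i}$. Hence (\ref{modN}) gives
\begin{equation}\label{square}
\overline{u_i}\,[f_i,h_i]=[e_i,h_{i-1}]\,\overline{v_i}.
\end{equation}
If $\Gamma_i=\Gamma_a$, then $u_i=v_i=a$, $e_i=e_i'$, $f_i=f_i'$ and $h_{i-1}=h_i=1$. We set $[e,1]=1\in S^1$ for the two vertices $e$ of $\Gamma_a$, so that (\ref{square}) holds in this case too. Moreover, for $1\le i<n$,
\begin{equation}\label{pass}
[f_i,h_i]\,[e_{i+1}',1]=[f_i,1]\,[e_{i+1},h_i].
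\end{equation}
This is Lemma~\ref{slide} if both types come from $\J$-classes. Otherwise $h_i=1$ and $e_{i+1}=e'_{i+1}$, and the equality is trivial.

We show by induction that $\overline{v_1\cdots v_i}=\overline{u_1\cdots u_i}\,[f_i,h_i]$. For $i=1$ this follows from (\ref{square}). If it holds for some $i<n$, then (\ref{pass}) and (\ref{square}) yield
\begin{align*}
\overline{v_1\cdots v_{i+1}}
&=\overline{u_1\cdots u_i}\,[f_i,h_i]\,[e'_{i+1},1]\,\overline{v_{i+1}}\\
&=\overline{u_1\cdots u_i}\,[f_i,1]\,[e_{i+1},h_i]\,\overline{v_{i+1}}\\
&=\overline{u_1\cdots u_{i+1}}\,[f_{i+1},h_{i+1}].
\end{align*}
For $i=n$ we obtain $\overline v=\overline u\,[f_n,1]=\overline u$. This proves (4).

For the last statement, take $A=S$. Green's relations, the maximal subgroups and the automata $\Gamma_J$ can be computed from the table in polynomial time, as can the lower central series of each maximal subgroup. Triangularity is tested by Lemma~\ref{triangular}.
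\end{proof}

Since $\equiv_c$ is a congruence, a language is a union of $\equiv_c$-classes exactly when $\equiv_c$ is contained in its syntactic congruence. We thus obtain the counterpart, for exact counts, of the theorems of Simon and of Eilenberg and Th\'erien.

\begin{cor}
A regular language $L\subseteq A^+$ is a union of $c$-binomial equivalence classes for some $c$ if and only if its syntactic semigroup satisfies the conditions of Theorem~\ref{main}. In particular, this property of $L$ is decidable.
\end{cor}

For comparison, we record what happens for larger classes of groups. Every finite semigroup divides every group that contains a free subsemigroup of rank two. The remaining case follows quickly from a known deep theorem: every finite monoid that is a block group divides a wreath product $T\wr G$, with $T$ a finite $\J$-trivial monoid and $G$ a finite group (see \cite{HMPR}).

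\begin{cor}
The following conditions on a finite semigroup $S$ are equivalent.
\begin{enumerate}
\item $S$ is a block group.
\item $S$ divides a virtually nilpotent group.
\item $S$ divides a group with no free subsemigroup of rank two.
\end{enumerate}
\end{cor}

\begin{proof}
If $S$ is a block group, then $S^1$ divides some $T\wr G$ as above. By Theorem~\ref{main}, or by Simon's theorem, $T$ divides a nilpotent group $K$. So $S$ divides the virtually nilpotent group $K\wr G$. A virtually nilpotent group satisfies a nontrivial semigroup identity, and hence (2) implies (3).

Assume (3), and let $x,y$ be preimages of the elements of a two-element left zero subsemigroup of $S$. Two distinct words in $x,y$ are equal in the group. Cancel their common prefix. If one side becomes empty, multiply both sides on the right by a suitable letter. We obtain an equality of two words with different first letters, which is impossible in a left zero semigroup. Right zeros are excluded in the same way.
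\end{proof}

\medskip
{\it Examples of semigroups that divide a nilpotent group.}\\
If every regular $\J$-class of $S$ is a nilpotent group, then every $\Gamma_J$ has a single vertex, and Theorem~\ref{main} applies. It also applies to $\mathcal M^0(G,n,n;I_n)$ with $G$ finite nilpotent. There every letter labels at most one edge, so any injective function $\xi_1$ is admissible.

Next, let $X$ be a finite subset of $\Z^m$ and let $S$ be the inverse monoid of all partial maps of $X$ that are restrictions of translations. Its subgroups are trivial. The idempotents of a nonzero $\J$-class are the identity maps of the translates $D+z\subseteq X$ of a fixed nonempty set $D$. The $m$ coordinates of $z$ form an admissible sequence that separates them. Hence $S$ divides a nilpotent group.

\medskip
{\it A Malcev nilpotent semigroup with trivial subgroups that divides no nilpotent group.}\\
Consider the following partial maps of $\Z/3\Z$, acting on the right:
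$$a:\ 0\mapsto1,\ 1\mapsto2,\qquad\qquad b:\ 1\mapsto2,\ 2\mapsto0 .$$
The maps $a^2$, $b^2$ and $ba$ have rank one. So $a$, $b$, $ab$ and the ten partial maps of rank at most one form a semigroup $S$ of order $13$, in which every product of three elements has rank at most one. Its subgroups are trivial, its only nonzero regular $\J$-class $J$ consists of the maps of rank one, and $\Gamma_J$ is the given action on $\Z/3\Z$. Every element of $S^1$ acts as a restriction of a translation.

We check that $\lambda_5=\rho_5$ in $S$. This is clear if $\lambda_4$ or $\rho_4$ is zero. Otherwise $\lambda_2$ and $\rho_2$ have rank one, say $\lambda_2:i\mapsto j$ and $\rho_2:k\mapsto l$. Then $z_3$ maps $j$ to $k$ and $l$ to $i$, while $z_4$ maps $l$ to $k$ and $j$ to $i$. Hence $k-i=j-l=l-j$ in $\Z/3\Z$. So $\lambda_2=\rho_2$, as required.

The semigroup $S$ is even strongly Malcev nilpotent. Otherwise, by the criterion in \cite[Section 3]{AKS}, there would be $t>1$ distinct points $\alpha_j$, points $\beta_j$ and elements $v_i\in S$ with $\beta_jv_i=\alpha_{i+j}$ for all $i,j$ modulo $t$. No element has rank three, so $t=2$. But then $\alpha_1-\alpha_2=\beta_1-\beta_2=\alpha_2-\alpha_1$, a contradiction.

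Nevertheless, $\Gamma_J$ is not triangular. If $\xi$ were the first nonconstant function in an admissible sequence, its increments would depend on the letter only. The letters $a$ and $b$ would give
$$\xi(1)-\xi(0)=\xi(2)-\xi(1)=\xi(0)-\xi(2).$$
These three numbers have sum zero, so $\xi$ would be constant. By Theorem~\ref{main}, $S$ divides no nilpotent group. Since $\Gamma_J$ extends to a group of order $3$, this example also shows that a single prime does not suffice in condition (6).

\end{document}
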